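# Thinning invariance for gap sequences, partition structures and rank-dependent deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ranked random sequence is thinning invariant if deleting terms at random does not change the joint law of its gaps. Starr, Vermesi and Wei conjectured that these laws, and the thinning invariant partition structures, come from Cox processes whose intensity is a stationary random measure multiplied by an exponential. We determine all invariant laws. They do come from Cox processes, but they correspond bijectively to stationary random measures on the logarithmic scale of ranks, and this class is strictly larger than the conjectured one. We disprove the classification part of both conjectures, prove their uniqueness part, and identify exactly the laws they describe. Our classification of gap laws holds for every non-explosive family of rank-dependent deletion rates. Under a summability condition that covers independent thinning, we also find the exact domains of attraction and all laws invariant under a single thinning.

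## 1. Introduction

Independent thinning has been a basic operation on point processes since the work of Rényi [9]. Let $X_1\le X_2\le\cdots$ be a random sequence. Retain each term with probability $p$, independently, and let $K_1<K_2<\cdots$ be the retained indices. The sequence is *thinning invariant* if
$$
(X_{K_k}-X_{K_1})_{k\ge1}\stackrel{\mathcal D}{=}(X_k-X_1)_{k\ge1}\tag{1}
$$
for all $p\in(0,1]$. When the weights $e^{-X_k}$ are summable, their normalised values form a random partition of unit mass, and (1) says that its law survives thinning followed by renormalisation. The standard example is $X_k=\alpha^{-1}\log\Gamma_k$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit Poisson process on $(0,\infty)$. For $\alpha<1$ it gives the Poisson–Dirichlet law $\mathrm{PD}(\alpha,0)$.

The problem of describing all solutions comes from the cavity method for spin glasses. A change in the size of the system perturbs the energies of the states, and it also changes the number of states. Invariance under the first effect was characterised by Ruzmaikina and Aizenman [11] and Arguin [1]. Starr, Vermesi and Wei [13] modelled the second effect by thinning.

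They solved the analogous problem for sequences in a compact space, where no recentring takes place. For gaps and for partitions they conjectured that, apart from one degenerate law, the solutions are the Cox processes with intensity
$$
m e^{mx}\gamma(dx),\tag{2}
$$
where $m>0$ and $\gamma$ is a stationary random measure of density one. They also conjectured that the law of $(\gamma,m)$ is unique. Their proposed argument lacks a tightness estimate, and to our knowledge neither conjecture has been decided. Thinning with a separate rate for the leading term has recently been considered by Varghese, Graham and Starr [14].

Our method is that of Davydov, Molchanov and Zuyev [2], who characterised the point processes that are stable under thinning and superposition. They iterate the invariance until the process is made of arbitrarily sparse thinnings. This forces a Cox representation, in the tradition of Mecke [7] and Kallenberg [4]. Random thinning then becomes deterministic scaling of the directing measure, and the invariance can be solved for that measure.

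In (1) the process is known only up to a random translation, so its directing measure need not be tight under any natural centring. We therefore apply the method to the increments of the *quantile function* of the directing measure, parametrised by the logarithm of the rank. These increments do not see translations, they are tight as a consequence of invariance, and thinning acts on them as a shift. The outcome is that the solutions of (1) are exactly
$$
X_k=A(\log\Gamma_k),
$$
where $A$ is a non-decreasing process with stationary increments, independent of $(\Gamma_k)$. Formula (2) forces $A$ to be a linear function plus a stationary process, and most stationary-increment processes of interest are not of this kind.

Section 2 sets up a more general dynamics in which the term of rank $k$ is deleted at an arbitrary rate $r_k$. Section 3 classifies its invariant laws. Section 4 treats domains of attraction and invariance under a single thinning. Partition structures are classified in Section 5, and the conjectures of [13] are settled in Section 6.

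Some ingredients have precedents. Poissonisation followed by averaging over shifts is used in [13]. The deletion rule of Lemma 2 is, for equal rates, a form of sampling consistency. If one records only which terms are tied, our representation is close to the description of self-similar composition structures by Gnedin and Pitman [3]. Special product laws in Example 7 occur in [8, 12], and we claim no novelty for the exponential product law in the leader model.

## 2. Thinning by rank

A *ranked sequence* is a non-decreasing real sequence. We write $X\simeq Y$ if the gap sequences of $X$ and $Y$ have the same law, and use the same notation for finite vectors. Unless stated otherwise, convergence in law of ranked sequences refers to their gaps, in the product topology.

Fix rates $r_1>0$ and $r_2,r_3,\ldots\ge0$, and put
$$
R_k=r_1+\cdots+r_k,\qquad s_k=\sum_{j<k}\frac1{R_j}.
$$
Attach to position $k$ a Poisson clock of rate $r_k$, the clocks being independent. When it rings, the term in position $k$ is deleted and all later terms move forward by one place.

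To make this precise, let $K_n(t)$ be the original index of the term that occupies position $n$ at time $t$. It is found by reading the clocks backwards from $t$: start at $n$, and pass from $l$ to $l+1$ whenever one of the clocks $1,\ldots,l$ rings. This is a pure birth process with rates $R_l$. It does not explode if and only if
$$
s_k\to\infty,\tag{3}
$$
which we assume throughout. For $X$ independent of the clocks, the thinned sequence is $X(t)=(X_{K_k(t)})_{k\ge1}$.

**Definition 1.** A random ranked sequence $X$ is *invariant* if $X(t)\simeq X$ for all $t\ge0$.

For $n\le N$ define a random vector $I^{n,N}=(I_1<\cdots<I_n)$ as follows. Begin with the list $(1,\ldots,N)$. For $l=N-1,N-2,\ldots,n$, delete from the current list of length $l+1$ the entry in position $j\le l$ with probability $r_j/R_l$, the choices being independent. The last entry is never deleted, so $I_n=N$. These vectors are always taken independent of the sequences they index, and we write $X_I=(X_{I_1},\ldots,X_{I_n})$.

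**Lemma 2.** *Given $K_n(t)=N$, the vector $(K_1(t),\ldots,K_n(t))$ has the law of $I^{n,N}$. A sequence $X$ is invariant if and only if*
$$
X_{I^{n,N}}\simeq(X_1,\ldots,X_n)\qquad\text{for all } n\le N.\tag{4}
$$
*It is enough to check (4) for $N=n+1$.*

*Proof.* When the backward birth process passes from $l$ to $l+1$, the responsible clock is $j$ with probability $r_j/R_l$. These labels are independent of each other and of the jump times. The remaining rings do not affect the first $n$ terms at time $t$. This proves the first assertion, and hence that (4) implies invariance.

As $t\downarrow0$, the variable $K_n(t)$ equals $n$ with probability $1-R_nt+O(t^2)$ and $n+1$ with probability $R_nt+O(t^2)$. Differentiating the invariance at $t=0$ therefore gives (4) for $N=n+1$. The general case follows by performing the deletions one at a time. ∎

If $r_k\equiv1$, then $K_n(t)$ is negative binomial and $I^{n,N}$ is uniform on its possible values. Each vector with last entry $N$ then has probability $p^n(1-p)^{N-n}$, where $p=e^{-t}$. So Definition 1 reduces to (1).

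**Lemma 3.** *Suppose that $X$ has independent gaps and that, for some function $\Phi\ge0$,*
$$
\mathbf E\,e^{-\lambda(X_{k+1}-X_k)}=\frac{R_k}{R_k+\Phi(\lambda)},\qquad k\ge1,\ \lambda\ge0.\tag{5}
$$
*Then $X$ is invariant.*

*Proof.* Fix $\lambda_1,\ldots,\lambda_{n-1}\ge0$ and put
$$
a(i,k)=\frac{R_i}{R_i+\Phi(\lambda_k)},\qquad P_j=\prod_{k=1}^{j-1}a(k,k)\prod_{k=j}^{n-1}a(k+1,k),\quad 1\le j\le n.
$$
Let $L_j$ be the joint Laplace transform, at these arguments, of the gaps left after deleting $X_j$ from $(X_1,\ldots,X_{n+1})$. Then $L_1=P_1$. For $2\le j\le n$, the deletion merges two gaps, and
$$
L_j=P_j\,a(j,j-1)=P_{j-1}\,a(j-1,j-1).
$$
Consequently
$$
R_jP_j-R_{j-1}P_{j-1}=L_j\bigl[(R_j+\Phi(\lambda_{j-1}))-(R_{j-1}+\Phi(\lambda_{j-1}))\bigr]=r_jL_j.
$$
Summing gives $\sum_{j\le n}r_jL_j=R_nP_n$. Since $P_n$ is the transform of the gaps of $(X_1,\ldots,X_n)$, this is (4) for $N=n+1$. ∎

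From now on, $S$ denotes the sequence with $S_1=0$ whose gaps $S_{k+1}-S_k$ are independent and exponential with rates $R_k$. It is invariant by Lemma 3, and $\mathbf ES_k=s_k$.

## 3. Cox representation of invariant sequences

Random measures are random Radon measures on $\mathbb R$, with the vague topology. Write $\theta_v\eta=\eta(\cdot+v)$, and call $\eta$ *stationary* if $\theta_v\eta\stackrel{\mathcal D}{=}\eta$ for all $v$. No moment is assumed finite.

For a non-decreasing sequence or vector $u$, let $\eta\langle u\rangle$ be the ranked sequence that starts at $0$ and has gaps $\eta((u_k,u_{k+1}])$. When both arguments are random, they are independent unless they have been defined otherwise. We use three standard facts; see [5, Chapter 4] for the first two.

* A family of random measures is relatively compact in law if its masses on each bounded interval are tight.
* The map $(\eta,u)\mapsto\eta\langle u\rangle$ is continuous wherever $\eta$ has no atom at any $u_k$. For independent arguments this holds almost surely if $\eta$ is stationary, or if each $u_k$ has a density.
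* If $\eta$ is stationary, the law of $\eta\langle u\rangle$ depends on $u$ only through its gaps.

The *profile* of a ranked sequence $x$ is the measure
$$
\rho_x=\sum_{k\ge1}(x_{k+1}-x_k)\,\delta_{s_{k+1}}.
$$
It depends only on the gaps of $x$, and
$$
x_l-x_k=\rho_x((s_k,s_l]),\qquad k\le l.\tag{6}
$$

Until Theorem 8 we assume that $R_k\to\infty$, so that $s_{k+1}-s_k\to0$.

**Lemma 4.** *The following hold as $N\to\infty$.*

(i) *For fixed $n$ and $I=I^{n,N}$, the vector $(s_{I_k}-s_N)_{k\le n}$ converges in law in $\mathbb R^n$ to $(S_k-S_n)_{k\le n}$.*

(ii) *If $\eta$ is any random measure and $Y^N=\eta\langle S-S_N\rangle$, then $\theta_{s_N}\rho_{Y^N}\to\eta$ in probability.*

*Proof.* For every $L>0$,
$$
\omega_N(L):=\max_{k:\,|s_k-s_N|\le L}\bigl|(S_k-S_N)-(s_k-s_N)\bigr|\to0\quad\text{in probability}.\tag{7}
$$
Indeed, let $N'$ be the least index in the maximum. The variances $R_j^{-2}$ of the gaps involved sum to at most $2L/R_{N'}$, and $N'\to\infty$. Kolmogorov's inequality, applied on each side of $N$, gives (7).

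(i) By (4) applied to $S$, the vector $(S_{I_k}-S_N)_{k\le n}$ has exactly the law of $(S_k-S_n)_{k\le n}$. Let $\varepsilon<1$ and suppose that $\omega_N(L+2)\le\varepsilon$, with $N$ large.

If $s_{I_1}<s_N-L-2$, there is an index $k\ge I_1$ with $s_N-s_k\in[L+1,L+2]$. Then $S_N-S_{I_1}\ge S_N-S_k>L$. Hence, on the further event $\{S_N-S_{I_1}\le L\}$, every $I_k$ occurs in the maximum $\omega_N(L+2)$, and
$$
|(S_{I_k}-S_N)-(s_{I_k}-s_N)|\le\varepsilon,\qquad k\le n.
$$
That event has probability $\mathbf P\{S_n\le L\}$, which tends to one as $L\to\infty$.

(ii) The measure $\theta_{s_N}\rho_{Y^N}$ is the image of the restriction of $\eta$ to $(-S_N,\infty)$ under the non-decreasing map that sends $(S_k-S_N,S_{k+1}-S_N]$ to $s_{k+1}-s_N$. By (7) and $s_{k+1}-s_k\to0$, this map tends to the identity locally uniformly in probability. Also $S_N\to\infty$. The claim follows by testing against continuous functions with compact support. ∎

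The next theorem is the main result of the paper.

**Theorem 5.** *Let $R_k\to\infty$. A random ranked sequence $X$ is invariant if and only if*
$$
X\simeq\eta\langle S\rangle
$$
*for a stationary random measure $\eta$ independent of $S$. In that case $\theta_u\rho_X\to\eta$ in law as $u\to\infty$. Thus invariant gap laws are in affine bijection with laws of stationary random measures, and the extreme ones correspond to ergodic $\eta$.*

*Proof. Sufficiency.* Let $X=\eta\langle S\rangle$ and $I=I^{n,N}$. The gaps of $X_I$ are those of $\eta\langle S_I\rangle$. Since $S_I\simeq(S_1,\ldots,S_n)$ and $\eta$ is stationary, (4) holds.

*Necessity.* Let $X$ be invariant and write $\rho=\rho_X$. We first prove tightness. By (4) and (6) with $n=2$,
$$
X_2-X_1\stackrel{\mathcal D}{=}\rho((s_{I_1},s_N]).
$$
The event $\{s_N-s_{I_1}>L\}$ is independent of $\rho$. By Lemma 4(i), its probability tends to $e^{-R_1L}$. Hence, for all large $N$ and all $y>0$,
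$$
\mathbf P\{\rho([s_N-L,s_N])>y\}\le2e^{R_1L}\,\mathbf P\{X_2-X_1>y\}.
$$
Consecutive points $s_N$ are at most $1/R_1$ apart, so the family $(\theta_u\rho)_{u\ge0}$ is tight.

Let $U$ be uniform on $[0,M]$ and independent of $X$. Along a subsequence of $M\to\infty$, the measure $\theta_U\rho$ converges in law to some $\eta$. The laws of $\theta_U\rho$ and $\theta_{U+v}\rho$ differ by at most $|v|/M$ in total variation. Therefore $\eta$ is stationary.

Fix $n$. Let $N(u)$ be the largest $N\ge n$ with $s_N\le u$, with $N(u)=n$ if there is none. Given $U$, take $I=I^{n,N(U)}$ and put $V=(s_{I_k}-U)_{k\le n}$. By (4) and (6),
$$
(X_1,\ldots,X_n)\simeq(\theta_U\rho)\langle V\rangle.
$$
Given $U=u$, the two arguments on the right are independent. By Lemma 4(i), the conditional law of $V$ tends to that of $(S_k-S_n)_{k\le n}$ as $u\to\infty$. So the pair converges in law to the independent pair $(\eta,(S_k-S_n)_{k\le n})$. Continuity of the sampling map and stationarity now give
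$$
(X_1,\ldots,X_n)\simeq\eta\langle(S_1,\ldots,S_n)\rangle.
$$
The same $\eta$ serves for every $n$.

*Uniqueness.* If $X\simeq\eta\langle S\rangle$ with $\eta$ stationary, then $X\simeq\eta\langle S-S_N\rangle$ for each $N$. Lemma 4(ii) gives $\theta_{s_N}\rho_X\to\eta$ in law. Since $s_{N+1}-s_N\to0$, the convergence holds along all $u\to\infty$. Finally, an affine bijection preserves extreme points, and the extreme stationary laws are the ergodic ones. ∎

To see the Cox structure, take $r_k\equiv1$. The ratios $\Gamma_k/\Gamma_{k+1}$ are independent with laws $\mathrm{Beta}(k,1)$, so $S\simeq(\log\Gamma_k)$. Let $A$ be a right-continuous distribution function of $\eta$. Theorem 5 then reads $X\simeq(A(\log\Gamma_k))$.

On $\{\eta\ne0\}$, the points $A(\log\Gamma_k)$ form a Cox process. Its directing measure $\zeta$ is the image of $e^u\,du$ under $A$. Thinning replaces $\zeta$ by $p\zeta$, which amounts to replacing $A$ by $A(\cdot-\log p)$.

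**Corollary 6.** *Let $R_k\to\infty$. The invariant laws with independent gaps are exactly the laws (5) in which $\Phi$ is the Laplace exponent of a subordinator without killing.*

*Proof.* Let $\eta$ be the Stieltjes measure of a two-sided subordinator with exponent $\Phi$. Given $S$, the gaps of $\eta\langle S\rangle$ are independent with transforms $e^{-(S_{k+1}-S_k)\Phi(\lambda)}$. Integration over $S$ gives independent gaps satisfying (5).

Conversely, if $X$ has independent gaps, then $\theta_u\rho_X$ has independent masses on disjoint intervals. So does its stationary limit $\eta$, which has no fixed atoms. Hence $u\mapsto\eta((0,u])$ is a subordinator. ∎

**Example 7 (Product laws).** The choice $\Phi(\lambda)=\lambda/a$ gives exponential gaps with rates $aR_k$. If only the leader has a different rate, then after a change of time $R_k=k+\vartheta$ with $\vartheta>-1$. The rates $a(k+\vartheta)$ are those found by Sarantsev and Tsai [12] for the infinite Atlas model.

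A Poisson process $\eta$ gives geometric gaps. For $R_k=k$ these appear in the work of Pitman and Yakubovich [8] on GEM samples.

If $\eta$ has discrete $\beta$-stable increments in the sense of [2], with $0<\beta<1$, the gaps can have generating functions $R_k/(R_k+(1-z)^\beta)$. Their means are infinite.

The condition $R_k\to\infty$ is necessary for the representation in Theorem 5. The remaining case has a lattice form.

**Theorem 8.** *Let $R_k\uparrow R<\infty$. Let $J_1=0$, and let the gaps $J_{k+1}-J_k$ be independent and geometric on $\{1,2,\ldots\}$ with success probabilities $R_k/R$. Then $X$ is invariant if and only if $X\simeq\eta\langle J\rangle$ for a random measure $\eta$ on $\mathbb Z$ that is stationary under integer shifts. The law of $\eta$ is unique. The invariant sequence $J$ has no representation as in Theorem 5.*

*Proof.* The sequence $J$ satisfies (5) with $\Phi(\lambda)=R(e^\lambda-1)$, so it is invariant. Sufficiency follows as before.

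For the converse, replace $s_k$ by $k$ in the definition of the profile. Since $R_k/R\to1$, for each $L$ we have $J_k-J_N=k-N$ for all $|k-N|\le L$ with probability tending to one. This replaces (7) and gives Lemma 4(ii) with $J$ in place of $S$. It also gives Lemma 4(i), because $N-I_1\le J_N-J_{I_1}\stackrel{\mathcal D}{=}J_n$. Tightness of the shifted profiles follows from
$$
X_N-X_{N-n+1}\le X_N-X_{I_1}\stackrel{\mathcal D}{=}X_n-X_1.
$$
The rest of the proof of Theorem 5 applies with $U$ uniform on $\{1,\ldots,M\}$. On the lattice the sampling map is continuous everywhere.

For the last assertion, note that $J_2\ge1$. For any random measure $\eta$ on $\mathbb R$ independent of $S$, however, $\eta((0,S_2])<1$ with positive probability. ∎

## 4. Limits of thinned sequences

In [2], convergence under thinning is equivalent to convergence under ordinary scaling. In our setting the corresponding deterministic operation is the shift of the profile. The equivalence holds under the condition
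$$
\sum_kR_k^{-2}<\infty,\tag{8}
$$
which covers independent thinning and all the rates $R_k=k+\vartheta$.

**Lemma 9.** *Assume (8).*

(i) *As $t\to\infty$, the uncentred sequence $(s_{K_k(t)}-t)_{k\ge1}$ converges in law in $\mathbb R^{\mathbb N}$ to a sequence $T$. For each $n$,*
$$
(T_k)_{k\le n}\stackrel{\mathcal D}{=}(\kappa_n+S_k-S_n)_{k\le n},\tag{9}
$$
*where $\kappa_n$ is independent of $S$ and has a density whose Fourier transform has no zeros. Moreover, $T(h)\stackrel{\mathcal D}{=}T+h$ in $\mathbb R^{\mathbb N}$ for $h\ge0$.*

(ii) *There is $a\in\mathbb R$ with the following property. For each $L>0$ there is $C$ such that, for all large $t$, every ranked sequence $X$ and all $y>0$,*
$$
\mathbf P\{\theta_t\rho_X([a-L,a])>y\}\le C\,\mathbf P\{X_2(t)-X_1(t)>y\}.
$$

(iii) *If two random measures satisfy $(\theta_v\eta)\langle T\rangle\simeq(\theta_v\eta')\langle T\rangle$ for all $v\in\mathbb R$, then $\eta\stackrel{\mathcal D}{=}\eta'$.*

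*Proof.* (i) Let $(E_j)$ be independent unit exponential variables. The birth process started at $n$ reaches $l$ at time $\tau_l=\sum_{j=n}^{l-1}E_j/R_j$. By (8), almost surely
$$
s_l-\tau_l\to\kappa_n:=s_n-\sum_{j\ge n}\frac{E_j-1}{R_j}.
$$
The variable $\kappa_n$ has a density, and its characteristic function has modulus $\prod_{j\ge n}(1+y^2/R_j^2)^{-1/2}>0$.

When the process is at $l$, we have $\tau_l\le t<\tau_{l+1}$. Since $s_{l+1}-s_l\to0$, it follows that $s_{K_n(t)}-t\to\kappa_n$ in law. Conditioning on $K_n(t)$ and using Lemmas 2 and 4(i) gives the convergence and (9).

Thinning for time $t+h$ is thinning for time $t$ followed by an independent thinning for time $h$. Letting $t\to\infty$ yields $T(h)-h\stackrel{\mathcal D}{=}T$.

(ii) Choose $a$ with $\mathbf P\{\kappa_2>a\}>0$. By (9), the open condition $T_1<a-L$, $T_2>a$ has positive probability. So, for large $t$, the interval $(s_{K_1(t)}-t,s_{K_2(t)}-t]$ contains $[a-L,a]$ with probability bounded away from zero. This interval is independent of $X$, and its $\theta_t\rho_X$-measure is $X_2(t)-X_1(t)$.

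(iii) For a bounded continuous function $f$ of $n-1$ gaps, put
$$
g(v)=\mathbf Ef\bigl((\theta_v\eta)\langle(S_k-S_n)_{k\le n}\rangle\bigr)-\mathbf Ef\bigl((\theta_v\eta')\langle(S_k-S_n)_{k\le n}\rangle\bigr).
$$
By (9), $\mathbf Eg(v+\kappa_n)=0$ for all $v$. Wiener's theorem states that the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\mathbb R)$ [10, Chapter 9]. Hence $g=0$ almost everywhere.

Use a countable determining family of functions $f$. For almost every $v$, the two sampled vectors then have the same law for all $n$. In Lemma 4(ii), the restriction of $\theta_{s_N}\rho_{Y^N}$ to $(-\infty,0)$ depends only on the first $N$ terms of $Y^N$. It follows that $\theta_v\eta$ and $\theta_v\eta'$ have the same law on $(-\infty,0)$. Let $v\to\infty$. ∎

**Theorem 10.** *Let $R_k\to\infty$ and let $X$ be any random ranked sequence. If $\theta_u\rho_X\to\eta$ in law as $u\to\infty$, then $\eta$ is stationary and $X(t)\to\eta\langle S\rangle$ in law. Under (8) the converse holds: if $X(t)$ converges in law to a ranked sequence, then $\theta_u\rho_X$ converges in law.*

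*Proof.* A limit of the shifts is stationary. By Lemma 2, the gaps among the first $n$ terms of $X(t)$ are a mixture, over $N=K_n(t)$, of those of
$$
(\theta_{s_N}\rho_X)\bigl\langle(s_{I_k}-s_N)_{k\le n}\bigr\rangle.
$$
Since $K_n(t)\to\infty$ in probability, Lemma 4(i) and continuity give the first assertion.

Now assume (8) and $X(t)\to Y$. Thinning for a fixed time preserves convergence in law, so $Y$ is invariant. By Theorem 5, $Y\simeq\eta_0\langle S\rangle$ for a stationary $\eta_0$. By (9), also $Y\simeq(\theta_v\eta_0)\langle T\rangle$ for every $v$.

Lemma 9(ii), applied at times $t+v$, shows that $\theta_t\rho_X$ is tight as $t\to\infty$. Suppose that it converges in law to $\eta$ along $t_j\to\infty$. By (6),
$$
X(t)\simeq(\theta_t\rho_X)\bigl\langle(s_{K_k(t)}-t)_{k\ge1}\bigr\rangle,\tag{10}
$$
with independent arguments. Passing to the limit along $t_j+v$ gives $Y\simeq(\theta_v\eta)\langle T\rangle$ for all $v$. Lemma 9(iii) yields $\eta\stackrel{\mathcal D}{=}\eta_0$. Thus all subsequential limits coincide. ∎

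**Example 11 (The Poisson–Dirichlet gaps).** Let $r_k\equiv1$, so that $s_k-\log k$ converges. Take $\eta$ equal to $\alpha^{-1}$ times Lebesgue measure. Theorem 10 and monotonicity show that $X(t)$ converges to $(\alpha^{-1}\log\Gamma_k)$ if and only if
$$
X_{\lfloor cn\rfloor}-X_n\to\alpha^{-1}\log c\quad\text{in probability, for every }c>1.
$$

Removing one spin halves the number of states, so invariance for the single value $p=1/2$ is also of interest.

**Theorem 12.** *Assume (8) and fix $h>0$. Then $X(h)\simeq X$ if and only if $X\simeq\eta\langle T\rangle$ for a random measure with $\theta_h\eta\stackrel{\mathcal D}{=}\eta$. The law of $\eta$ is unique.*

*Proof.* By Lemma 9(i), thinning $\eta\langle T\rangle$ for time $v\ge0$ produces the gap law of $(\theta_v\eta)\langle T\rangle$. This proves sufficiency. It also shows that the gap law of $X$ determines that of $(\theta_v\eta)\langle T\rangle$ for $v\ge0$, and by periodicity for all $v$. Uniqueness follows from Lemma 9(iii).

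For necessity, note that $X(jh)\simeq X$ for all $j\ge1$. Lemma 9(ii) makes the family $(\theta_{jh}\rho_X)_{j\ge1}$ tight on each interval $[a-L,a]$. By shifting $j$, it is tight on every bounded interval.

Let $U$ be uniform on $\{h,2h,\ldots,Mh\}$, and let $\eta$ be a subsequential limit in law of $\theta_U\rho_X$. Then $\theta_h\eta\stackrel{\mathcal D}{=}\eta$. Put $t=U$ in (10). As in the proof of Theorem 5, the two arguments converge jointly to independent limits. Therefore $X\simeq\eta\langle T\rangle$. ∎

For $r_k\equiv1$ we have $e^{-t}K_k(t)\to\Gamma_k$ jointly in law. Hence $T_k=\log\Gamma_k$ up to a deterministic constant.

## 5. Thinning invariance for partition structures

Following [13], an *infinite partition* is a sequence $\xi_1\ge\xi_2\ge\cdots\ge0$ whose *dust* $\xi_0=1-\sum_{k\ge1}\xi_k$ is non-negative, and which has either positive dust or infinitely many positive terms. To thin it, keep each $\xi_k$ with probability $p$, multiply the dust by $p$, and renormalise the total mass to one. A random infinite partition is *thinning invariant* if this preserves its law for all $p\in(0,1]$. The partition with $\xi_0=1$ is called *pure dust*.

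For a stationary random measure, the ergodic theorem gives the almost sure limit
$$
D=\lim_{u\to\infty}\frac{\eta((0,u])}{u}=\lim_{u\to\infty}\frac{\eta((-u,0])}{u}\in[0,\infty].
$$

**Lemma 13.** *Let $R_k=k+\vartheta$ with $\vartheta>-1$, and let $X=\eta\langle S\rangle$ with $\eta$ stationary. Almost surely, $X_k/\log k\to D$, and $\sum_ke^{-X_k}$ is finite if and only if $D>1$.*

*Proof.* The difference $S_k-\log k$ converges almost surely, and $X_k=\eta((0,S_k])$. This gives the limit, and summability on $\{D>1\}$.

The number of points $S_k$ in $(j-1,j]$ is asymptotic to $ce^j$ for some random $c>0$. Each contributes at least $e^{-\eta((0,j])}$ to the sum. Summability therefore forces $\eta((0,j])-j\to\infty$.

By Kesten's theorem [6], the partial sums $\Sigma_j$ of a stationary sequence satisfy $\liminf\Sigma_j/j>0$ almost surely on $\{\Sigma_j\to\infty\}$. Applied to $\eta((j-1,j])-1$, this gives $D>1$. ∎

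**Theorem 14.** *A random infinite partition is thinning invariant if and only if its law is a mixture of pure dust and the law of*
$$
\xi_k=\frac{e^{-A(\log\Gamma_k)}}{\sum_je^{-A(\log\Gamma_j)}},\qquad k\ge1,
$$
*where $A$ is a distribution function of a stationary random measure $\eta$, independent of $(\Gamma_k)$, with $1<D\le\infty$ almost surely. The weight of pure dust is unique. If this weight is less than one, the law of $\eta$ is also unique.*

*Proof.* Thinning preserves each of the events $\{\xi_0>0\}$ and $\{\xi_0=0\}$, so they can be treated separately.

On the first, let $V=\xi_0^{-1}\sum_{k\ge1}\xi_k$. Let $V'$ be the same ratio after thinning with $p<1$. Then $\mathbf E(V'\mid\xi)=V$, and the conditional law of $V'$ is non-degenerate when $\xi_1>0$. Invariance gives $\mathbf Ee^{-V'}=\mathbf Ee^{-V}$. Strict convexity forces $\xi_1=0$ almost surely, which is pure dust.

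On the second event all masses are positive. The partition and the gaps of $X_k=-\log\xi_k$ determine each other, and invariance of the partition is equivalent to (1). Theorem 5 and Lemma 13 finish the proof. ∎

The argument of the last paragraph also classifies the dust-free invariant partitions for every leader rate $R_k=k+\vartheta$. One replaces $\log\Gamma_k$ by $S_k$, and the condition is again $D>1$.

## 6. The Starr–Vermesi–Wei laws

In this section $r_k\equiv1$. Let $Q$ be the law of a pair $(\gamma,m)$ with $m\in(0,\infty)$ such that
$$
(\gamma(\cdot+h),m)\stackrel{\mathcal D}{=}(\gamma,m)\quad\text{for all }h,\qquad
\lim_{t\to\infty}\frac{\gamma((0,t])}t=\lim_{t\to\infty}\frac{\gamma((-t,0])}t=1\quad\text{a.s.}
$$
The density condition is expressed in [13] through averages of translates of Borel sets. Applied to $(0,1]$, that version implies the one above. Let $\mathsf P_Q$ be the gap law of the ranked Cox process with intensity (2).

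Conjecture 4.1 of [13] has two parts:

(i) $\mathsf P_Q$ determines $Q$;

(ii) every thinning invariant gap law is of the form $\mathsf P_Q$.

One degenerate law, singular to all $\mathsf P_Q$, is allowed as an additional mixture component. The conjecture in Section 1.3 of [13] makes the same two assertions for partitions. There $m<1$, the masses are proportional to $e^{-X_k}$, and the degenerate law is pure dust.

**Definition 15.** A stationary random measure $\eta$ is *balanced* if $0<D<\infty$ almost surely and, with $m=1/D$, it can be realised together with a right-continuous process $B$ such that

* $(B(\cdot+v),m)\stackrel{\mathcal D}{=}(B,m)$ for all $v$;
* $\eta((u,v])=(v-u)/m+B(v)-B(u)$ for $u<v$;
* the limit $H=\lim_{L\to\infty}L^{-1}\int_0^Le^{-mB(u)}du$ is almost surely finite.

By the ergodic theorem, $H$ always exists in $(0,\infty]$. It is unchanged by shifts of $B$, and it is also the limit of the averages over $[-L,0]$.

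**Theorem 16.** *The laws $\mathsf P_Q$ are exactly the gap laws of $\eta\langle S\rangle$ with $\eta$ balanced. The map $Q\mapsto\mathsf P_Q$ is injective. Under $\mathsf P_Q$, the limit $D=\lim_k(X_k-X_1)/\log k$ equals $1/m$, and the sequence*
$$
X_k-X_1-D\log k,\qquad k\ge1,\tag{11}
$$
*is tight.*

*Proof.* Start from $(\gamma,m)$ with law $Q$ and put
$$
F(x)=\int_{(-\infty,x]}me^{my}\gamma(dy),\qquad A(u)=\inf\{x:F(x)>e^u\}.
$$
The density condition gives $0<F<\infty$, $F(-\infty)=0$ and $F(\infty)=\infty$. So $A$ is finite, non-decreasing and right-continuous, and it maps $e^u\,du$ to the measure (2). The ranked Cox points can therefore be realised as $X_k=A(\log\Gamma_k)$.

Replacing $\gamma$ by $\gamma(\cdot+h)$ replaces $F$ by $e^{-mh}F(\cdot+h)$, and $A$ by $A(\cdot+mh)-h$. Condition on $m$ and take $h=v/m$. This shows that $B(u)=A(u)-u/m$ is stationary jointly with $m$. Hence $\eta=dA$ is stationary. Since $B(u)/u\to0$ in probability, $D=1/m$.

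Dividing (2) by $me^{mx}$, we find that
$$
\gamma\ \text{is the image of}\ m^{-1}e^{-mB(u)}\,du\ \text{under}\ u\mapsto u/m+B(u).\tag{12}
$$
As $A(u)/u\to1/m$ in both directions, (12) shows that the density of $\gamma$ is $H$. Thus $H=1$, and $\eta$ is balanced.

Conversely, let $\eta$ be balanced. Adding the shift-invariant constant $m^{-1}\log H$ to $B$, we may assume $H=1$. Define $\gamma$ by (12). It has density one. Shifting $B$ by $v$ shifts $\gamma$ by $v/m$, so $\gamma$ is stationary given $m$. The measure (2) is then the image of $e^u\,du$ under $u/m+B(u)$. Hence the gap law of $\eta\langle S\rangle$ is $\mathsf P_Q$, with $Q$ the law of $(\gamma,m)$.

For injectivity, Theorem 5 shows that $\mathsf P_Q$ determines the law of $\eta$. We have $m=1/D$, and $\eta$ determines the increments of $B$. The normalisation $H=1$ determines the remaining constant:
$$
e^{mB(0)}=\lim_{L\to\infty}\frac1L\int_0^Le^{u-m\eta((0,u])}\,du.
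$$
By (12), the pair $(\gamma,m)$ is a measurable function of $\eta$ that does not depend on $Q$. So $Q$ is determined.

Finally,
$$
X_k-D\log k=B(\log\Gamma_k)+D\log(\Gamma_k/k).
$$
The first term has the law of $B(0)$, and the second tends to zero. This proves that (11) is tight. The value of the limit follows from Lemma 13. ∎

**Example 17 (A counterexample).** Let $\eta$ be twice Lebesgue measure plus a unit-rate Poisson process $\Pi$ on $\mathbb R$. The sequence $X=\eta\langle S\rangle$ has independent, strictly positive gaps with
$$
\mathbf Ee^{-\lambda(X_{k+1}-X_k)}=\frac{k}{k+2\lambda+1-e^{-\lambda}}.
$$
Its invariance follows directly from Lemma 3, and its law is extreme by Theorem 5. Since $D=3$, it also defines a dust-free thinning invariant partition.

However,
$$
X_k-X_1-3\log k=\bigl(\Pi((0,S_k])-S_k\bigr)+3(S_k-\log k).
$$
The last term converges almost surely. The first, divided by $\sqrt{\log k}$, converges in law to a standard normal variable. So (11) is not tight, and the gap law is not of the form $\mathsf P_Q$.

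**Corollary 18.** *In both conjectures of [13], part (i) is true and part (ii) is false. The complete families of invariant laws are those of Theorems 5 and 14.*

*Proof.* The weight of the degenerate component is determined by singularity, and a dust-free partition determines its gap sequence. Part (i) therefore follows from Theorem 16. Example 17 has no degenerate component and contradicts part (ii) in both settings. ∎

**Remark 19.** The conjectured gap laws are nevertheless weakly dense among the invariant ones. Given a stationary $\eta$, extend its restriction to $(0,L]$ periodically, shift it by an independent uniform variable on $(0,L]$, and add $1/L$ times Lebesgue measure. The resulting measure $\eta_L$ is balanced, with $B$ periodic and of mean zero over a period.

On a fixed bounded interval, the periodised measure agrees with an independent shift of $\eta$ with probability $1-O(1/L)$. Hence $\eta_L\to\eta$ and $\eta_L\langle S\rangle\to\eta\langle S\rangle$ in law. The invariant gap laws are thus exactly the weak closure of the family $\{\mathsf P_Q\}$.
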